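\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}
\title{\Large\bf The $16$-vertex $K3$ surface is standard:\\
An elliptic fibration and fivefold flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{\centering Abstract}
{\small
We prove that the $16$-vertex triangulation of the $K3$ surface found by Casella and K\"uhnel carries the standard PL structure. This confirms a conjecture of Spreer and K\"uhnel and improves their $17$-vertex triangulation of the standard $K3$ surface to the optimal number of vertices. The proof can be checked by hand. We regard the vertices as the points of the affine plane over $\F_4$, and from a parallel class of lines we construct a Lefschetz fibration by tori with $24$ critical points. We also show that the minimal triangulation is not unique: the standard $K3$ surface has at least $154$ combinatorially distinct triangulations with $16$ vertices.

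\medskip\noindent
\textbf{MSC 2020:} Primary 57Q15; Secondary 57Q25, 57K40, 14J28, 52B70

\noindent
\textbf{Key words:} $K3$ surface, combinatorial manifold, minimal triangulation, PL structure, Lefschetz fibration, bistellar flip.}

\section{Introduction}

A simply connected combinatorial $4$-manifold can be recognized up to homeomorphism by computing its intersection form. Its PL type is much harder to find, since one topological $4$-manifold may carry infinitely many PL structures. The $K3$ surface is such a manifold. Its \emph{standard} PL structure is the one underlying the complex $K3$ surfaces, and the following problems arise.

\begin{problem}\label{p:min}
Determine the least number of vertices of a combinatorial triangulation of the standard $K3$ surface.
\end{problem}

\begin{problem}\label{p:type}
Determine the PL type of the $16$-vertex triangulation $(K3)_{16}$ of Casella and K\"uhnel {\rm\cite{CK}}.
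\end{problem}

\begin{problem}\label{p:unique}
Decide whether $(K3)_{16}$ is the only $16$-vertex triangulation of the $K3$ surface.
\end{problem}

For Problem~\ref{p:min} the generalized Heawood inequality gives the lower bound $16$. The best upper bound so far is $17$. It is due to Spreer and K\"uhnel \cite{SK}, who resolved the nodes of a triangulated Kummer variety by simplicial blowups and arrived at a triangulation $(K3)_{17}$ with the standard PL structure. Concerning Problem~\ref{p:type}, the complex $(K3)_{16}$ is homeomorphic to the $K3$ surface \cite{CK}, and it is conjectured in \cite[Section~4]{SK} to be PL homeomorphic to $(K3)_{17}$. Burton and Spreer \cite{BS} searched for a connecting sequence of bistellar flips and met more than $1.7$ million one-vertex triangulations without finding one. Burke \cite{Bu} later reduced the two complexes to generalized triangulations with $66$ and $60$ facets, but the PL type of $(K3)_{16}$ remained unknown. Concerning Problem~\ref{p:unique}, we know of no second example in the literature.

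\medskip
In this article we solve the three problems. Our main result, Theorem~\ref{t:main}, states that \emph{$(K3)_{16}$ is PL homeomorphic to the standard $K3$ surface}. Thus the conjecture is true, and the answer to Problem~\ref{p:min} is $16$. In Section~\ref{s:further} we construct $154$ distinct triangulations which attain this minimum.

We do not search for a sequence of flips. Instead we color the $16$ vertices with four colors. After $16$ flips no simplex has all four colors, so the coloring defines a map to the boundary of a tetrahedron. We modify this map to a Lefschetz fibration by tori, and the classification of such fibrations by Kas and Moishezon identifies the manifold. All the combinatorial data needed are contained in one table with $18$ entries.

\medskip
Cutting a triangulation along a partition of its vertices is a well-known technique. Two colors give the slicings studied in \cite{Ku,SK}, and more colors are used for the multisections of Rubinstein and Tillmann \cite{RT}. Schwartz \cite{Sch} identified the $9$-vertex complex projective plane by means of a trisection. The flips of Section~\ref{s:further} are a fivefold analogue of the triple flips of Brehm and K\"uhnel \cite{BK}, which Gaifullin \cite{Ga} applied independently in many places to produce large families of minimal triangulations.

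\section{The $K3$ surface and its $16$-vertex triangulation}\label{s:K}

We work in the PL category and refer to \cite{RS} for dual cells, collapsing and regular neighborhoods. A PL manifold of dimension at most $4$ has a compatible smooth structure which is unique up to diffeomorphism \cite{HM}. We therefore use smooth results on surfaces, $3$-manifolds and $4$-dimensional handles without further comment.

Every combinatorial triangulation of a closed $4$-manifold $M$ with $n$ vertices satisfies the generalized Heawood inequality \cite[4B]{Ku}
\begin{equation}\label{e:heawood}
\binom{n-4}{3}\ \ge\ 10\,(\chi(M)-2).
\end{equation}
For the $K3$ surface we have $\chi=24$, hence $n\geq16$.

In the labeling of \cite{SK}, the facets of $K=(K3)_{16}$ are the images of $\{1,2,3,8,12\}$ and $\{1,2,5,8,14\}$ under the group $G$ generated by
\begin{align*}
g_1&=(1,3,8,4,9,16,15,2,14,12,6,7,13,5,10),\\
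g_2&=(1,11,16)(2,10,14)(3,12,13)(4,9,15)(5,7,8).
\end{align*}
From \cite{CK} we use only that $K$ is a closed combinatorial $4$-manifold which is $3$-neighborly, that is, any three vertices span a triangle. In particular $K$ is simply connected and orientable. The group $G$ preserves the orientation because its generators have odd order.

\medskip
Let $\F_{16}=\F_2(\alpha)$ with $\alpha^4=\alpha+1$, and put $\omega=\alpha^5$. We abbreviate the elements $0,1,\omega,\omega^2$ of the subfield $\F_4$ by $0,1,2,3$. Thus addition is bitwise, and multiplication by $\omega$ is the cycle $(1\,2\,3)$. For $x,i\in\F_4$ we write
\[
x_i=x+i\alpha\in\F_{16}
\]
and call $i$ the \emph{color} of this element. Identify the vertex $11$ with $0=0_0$, and identify the entries of the cycle $g_1$, in order, with $1,\alpha,\dots,\alpha^{14}$. In coordinates these powers are
\[
1_0,\ 0_1,\ 2_1,\ 2_3,\ 1_1,\quad 2_0,\ 0_2,\ 3_2,\ 3_1,\ 2_2,\quad 3_0,\ 0_3,\ 1_3,\ 1_2,\ 3_3 .
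\]
Then $g_1(z)=\alpha z$ and $g_2(z)=\omega z+\omega$, so $G$ is the group of all maps $z\mapsto az+c$ with $a\neq0$. We put $\Delta_k=\alpha^k\F_4^*$ for $k\in\mathbb Z/5$, that is,
\begin{gather*}
\Delta_0=\{1_0,2_0,3_0\},\qquad \Delta_1=\{0_1,0_2,0_3\},\qquad \Delta_2=\{2_1,3_2,1_3\},\\
\Delta_3=\{3_1,1_2,2_3\},\qquad \Delta_4=\{1_1,2_2,3_3\}.
\end{gather*}
Let $\Sigma=\{1_0,2_3,0_2,2_2,1_3\}$ be the group of fifth roots of unity.

\begin{prop}\label{p:facets}
The facets of $K$ are the $48$ simplices $c+a\Sigma$ $(a\ne0)$ and the $240$ facets of the $80$ balls
\[
B(c,k)=(c+\Delta_k)*\partial(c+\Delta_{k+2}),\qquad c\in\F_{16},\ k\in\mathbb Z/5 .
\]
\end{prop}

\begin{proof}
The two generating facets are
\begin{align*}
\{1,\alpha^7,\alpha,\alpha^2,\alpha^9\}&=\alpha^3+(\Delta_4\cup\{\alpha,\alpha^6\}),\\
\{1,\alpha^7,\alpha^{13},\alpha^2,\alpha^8\}&=\alpha^5+\alpha\Sigma ,
\end{align*}
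and $\{\alpha,\alpha^6\}$ is an edge of $\Delta_1$. Now apply $G$.
\end{proof}

Regard $\F_{16}$ as the affine plane over $\F_4$. Its collinear triples are exactly the $80$ sets $c+\Delta_k$. The link of $c+\Delta_k$ is a circle containing $\partial(c+\Delta_{k+2})$, so $B(c,k)$ is the star of this triangle. The only collinear triples among the six vertices of $B(c,k)$ are $c+\Delta_k$ and $c+\Delta_{k+2}$. Consequently the $80$ balls have disjoint interiors, and a face of $K$ is interior to one of them if and only if it contains a collinear triple.

\begin{deff}\label{d:flip}
To \emph{flip} $B(c,k)$ means to replace it by the ball $\partial(c+\Delta_k)*(c+\Delta_{k+2})$, which has the same boundary. Here the second factor is a new triangle.
\end{deff}

Any set of these balls can be flipped simultaneously. The result is a regular cell complex whose cells are simplices, although two cells may have the same vertices. Its barycentric subdivision is a combinatorial manifold PL homeomorphic to $K$.

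\section{Elliptic fibrations}\label{s:elliptic}

A \emph{Lefschetz fibration} of a compact oriented $4$-manifold over a surface is a fibre bundle except at finitely many interior critical points. Near each of these it has the form $(z,w)\mapsto z^2+w^2$ in complex coordinates compatible with the orientation. We call it \emph{elliptic} if the regular fibre is a torus and all vanishing cycles are non-separating.

\begin{theorem}[Kas \cite{Kas1}, Moishezon \cite{Mo}; see {\cite[Section 8.1]{GS}}]\label{t:KM}
A closed $4$-manifold with an elliptic Lefschetz fibration over $S^2$ having $12n>0$ critical points is diffeomorphic to the elliptic surface $E(n)$. For $n=2$ this is the standard $K3$ surface.
\end{theorem}

Let $\gamma$ be a simple closed curve in a fibre of an oriented $3$-manifold fibred over $S^1$. We denote by $\mu$ its meridian and by $\lambda$ the longitude given by the fibre. The framing $\lambda+n\mu$ is said to have \emph{coefficient} $n$. We need two standard facts, see \cite{Kas2} and \cite[Section~8.2]{GS}.

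\begin{description}
\item[(S)] Surgery on $\gamma$ with coefficient $n=\pm1$ amounts to cutting along the fibre and regluing by a Dehn twist. The core of the new solid torus can be taken to be the copy of $\gamma$ in that fibre. The inverse surgery has coefficient $-n$ and restores the original bundle.
\item[(H)] Attach $2$-handles to $T^2\times D^2$ along non-separating curves in distinct fibres of the boundary, each with coefficient $-1$. The result has an elliptic Lefschetz fibration over $D^2$ with one critical point for each handle. On the boundary it is the bundle given by (S).
\end{description}

The following criterion reads (H) backwards. It spares us the computation of framings.

\begin{prop}\label{p:crit}
Let $P$ be a compact oriented $4$-manifold whose boundary is a torus bundle over $S^1$, and let $F$ be a fibre. Let $\delta_1,\dots,\delta_m$ be disjoint, properly embedded, locally flat discs in $P$ whose boundaries are non-separating curves in fibres other than $F$. Let $n_j$ be the coefficient of the framing which $\delta_j$ induces on $\partial\delta_j$. Let $Q$ be obtained from $P$ by removing small open regular neighborhoods of the discs, and assume that $Q$ collapses to $F$.
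\begin{enumerate}
\item[(a)] We have $n_j=\pm1$ for every $j$.
\item[(b)] If all $n_j$ equal $+1$, then the bundle on $\partial P$ extends to an elliptic Lefschetz fibration $P\to D^2$ with $m$ critical points.
\end{enumerate}
\end{prop}

\begin{proof}
With an exterior collar added, $Q$ is a manifold neighborhood of $F$ which collapses to $F$, hence a regular neighborhood. Since $F$ is two-sided in $\partial Q$, it also has the regular neighborhood $F\times D^2$. Therefore $Q\cong T^2\times D^2$, and the inclusion $F\subset Q$ is a homotopy equivalence.

(a) After a small isotopy the curves $\partial\delta_j$ lie in distinct fibres. Number them in the order in which they are met, starting from $F$. The manifold $\partial Q$ arises from $\partial P$ by surgery on these curves with coefficients $n_j$, and $\lambda_j+n_j\mu_j$ bounds a parallel copy of $\delta_j$ in $Q$. Suppose that $n_1,\dots,n_{j-1}$ are $\pm1$. By (S), the part of $\partial Q$ between $F$ and a fibre just before the $j$-th curve is a product. So $\lambda_j$ is homotopic in $Q$ to a non-separating simple closed curve in $F$, and its class in $H_1(Q)\cong\mathbb Z^2$ is primitive. The relation $[\lambda_j]=-n_j[\mu_j]$ now gives $n_j=\pm1$.

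(b) By (S), $\partial Q$ is a torus bundle with fibre $F$. Its monodromy acts trivially on $H_1(F)$, since this group injects into $H_1(Q)$. Thus $\partial Q=F\times S^1$ as a bundle. As $H_1(F)\to H_1(Q)$ is onto, we can change the trivialization by a shear so that $\{\mathrm{pt}\}\times S^1$ is null-homologous in $Q$. The identification of $F\times S^1$ with $\partial(T^2\times D^2)$ is isotopic to a linear map of $3$-tori \cite{Wa}. This linear map preserves the circle factor, so it extends over $F\times D^2$. Hence $Q=F\times D^2$, compatibly with the bundle on $\partial Q$.

The removed neighborhoods are $2$-handles with cocores $\delta_j$. By (S) they are attached to $Q$ along non-separating curves in distinct fibres, with coefficients $-n_j=-1$. Now apply (H).
\end{proof}

\section{From $(K3)_{16}$ to an elliptic surface}\label{s:main}

\subsection*{Sixteen flips and four pieces}

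Let $Y$ be obtained from $K$ by flipping the $16$ balls $B(c,3)$. Each triple of vertices of one color then spans two triangles of $Y$, and we mark the new one with a prime. The group
\[
\Gamma=\{z\mapsto az+c\ :\ a\in\F_4^*,\ c\in\F_{16}\}\subset G
\]
of order $48$ acts on $Y$. It permutes the colors as the alternating group $A_4$. The kernel of this action consists of the \emph{shifts} $x_i\mapsto(x+t)_i$, $t\in\F_4$.

We write $(S_0|S_1|S_2)$ for the cell with vertices $x_i$, $x\in S_i$, and $(S_0|S_1)$ if color $2$ is absent. For example, $(02|01|0)=\{0_0,2_0,0_1,1_1,0_2\}$.

\begin{table}[ht]
\centering
\setlength{\extrarowheight}{2pt}
\begin{tabular}{|l||c|c|c|}
\hline
origin & $\sigma$ & $\rho(\sigma)$ & $\rho^2(\sigma)$\\
\hline
$B(c,0)$ & $(123|2|3)$ & $(3|1|123)$ & $(2|123|1)$\\
$B(c,3)$, flipped & $(123'|3|1)$ & $(1|2|123')$ & $(3|123'|2)$\\
$B(c,1)$ & $(02|01|0)$ & $(02|0|03)$ & $(0|01|03)$\\
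$B(c,2)$ & $(13|23|2)$ & $(13|3|12)$ & $(1|23|12)$\\
$B(c,4)$ & $(03|02|1)$ & $(03|2|01)$ & $(3|02|01)$\\
$c+a\Sigma$ & $(02|12|1)$ & $(23|2|03)$ & $(3|01|13)$\\
\hline
\end{tabular}
\caption{The facets of $Y$ with colors $0,1,2$, up to shifts.}\label{tab}
\end{table}

\begin{lemma}\label{l:table}
Every facet of $Y$ has exactly three colors. The facets with colors $0,1,2$ are the $72$ shifts of the entries of Table~\ref{tab}.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:facets} the facets of $Y$ form six orbits under $\Gamma$, one for each $k$ and one containing $\Sigma$. The column $\sigma$ lists one facet from each orbit. The first two belong to $B(0,0)$ and to the flipped ball $\partial\Delta_3*\Delta_0'$. The next three belong to $B(0_3,k)$ for $k=1,2,4$, and the last one is $0_2+\Sigma$. The stabilizer of the color set $\{0,1,2\}$ in $\Gamma$ is generated by the shifts and by $\rho(z)=\omega z+\omega\alpha$, which acts by
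\[
\rho(S_0|S_1|S_2)=(\omega S_1|\omega S_2|\omega S_0).\qedhere
\]
\end{proof}

For a cell $\sigma$ of $Y$ let $D_\sigma$ be its dual cell. This is the ball of dimension $4-\dim\sigma$ which is spanned, in the barycentric subdivision $\sd Y$, by the barycenters of the cells containing $\sigma$. For distinct colors $i,j,l$ put
\[
P_i=\bigcup_{x\in\F_4}D_{x_i},\qquad W_{ij}=P_i\cap P_j,\qquad F_{ijl}=P_i\cap P_j\cap P_l .
\]
Each of these is spanned by the barycenters of those cells in which all the indicated colors occur. Locally, the dual cells of vertices meet like those in a simplex, multiplied by a Euclidean factor. Since no cell has four colors, it follows that $P_i$, $W_{ij}$, $F_{ijl}$ are compact manifolds of dimensions $4$, $3$, $2$, that $F_{ijl}$ is closed, and that
\[
\partial P_0=W_{01}\cup W_{02}\cup W_{03},\qquad \partial W_{01}=F_{012}\sqcup F_{013},
\]
and similarly for the other colors. We call the $W_{ij}$ the \emph{walls}.

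\subsection*{The walls}

Let $Z$ be the cell complex with one cell $S_0\times S_1$ for every cell $(S_0|S_1)$ of $Y$ whose colors are exactly $0$ and $1$. The barycenters of these cells of $Y$ span a copy of $\sd Z$ in the interior of $W_{01}$. Every simplex of $W_{01}$ is the join of a simplex of $\sd Z$ and a simplex of $\partial W_{01}$, one of which may be empty. Hence $W_{01}$ consists of a derived neighborhood of $Z$ and a collar, and it collapses to $Z$.

The vertices of $Z$ are the $16$ pairs $(x,y)\in\F_4^2$. As all triangles of $K$ with two colors survive in $Y$, the complex $Z$ has all $48$ edges $\{x,x+d\}\times\{y\}$ and $\{x\}\times\{y,y+d\}$. We call them \emph{horizontal} and \emph{vertical} edges of \emph{difference} $d\in\{1,2,3\}$.

The $2$-cells can be read off from Table~\ref{tab}. Indeed, translation by $0_1$ interchanges the colors $0,1$ and also the colors $2,3$, so the facets with colors $0,1,3$ contribute the transposes of the cells found there. Put $\tau_t=\F_4\setminus\{t\}$. The $2$-cells of $Z$ are the following.
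\begin{itemize}
\item The $16$ triangles $\tau_t\times\{y\}$ and $\{y\}\times\tau_t$ with $t+y\in\{2,3\}$. The triangle $\tau_t$ carries a prime if $t+y=3$, which plays no role here.
\item The $16$ squares $\{x,x+d\}\times\{y,y+d'\}$ whose \emph{type} $(d,d')$ is one of $(2,3)$, $(3,2)$, $(2,1)$, $(1,2)$.
\end{itemize}
Let $T\subset Z$ be the union of the triangles and of the squares of types $(2,3)$ and $(3,2)$.

\begin{lemma}\label{l:wall}
The complex $T$ is a torus, and $W_{01}\cong T\times[-1,1]$ with $T$ as the middle level. In particular every $F_{ijl}$ is a torus.
\end{lemma}

\begin{proof}
At a vertex $(x,y)$ let $h_d$ and $v_d$ be the horizontal and the vertical edge of difference $d$. The squares of $T$ join $h_2$ to $v_3$ and $h_3$ to $v_2$. If $x+y\in\{0,1\}$, the triangles join $h_1$ to $h_2$ and $h_3$, and $v_1$ to $v_2$ and $v_3$. If $x+y\in\{2,3\}$, they join $h_2$ to $h_3$ and $v_2$ to $v_3$. So the link of $(x,y)$ in $T$ is the cycle
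\[
(h_2,h_1,h_3,v_2,v_1,v_3)\qquad\text{or}\qquad(h_2,h_3,v_2,v_3),
\]
respectively. Thus $T$ is a closed surface. It contains all edges of $Z$ except the eight of difference $1$ on which $x+y\in\{2,3\}$. Therefore it is connected, and $\chi(T)=16-40+24=0$.

Each of the eight squares of type $(2,1)$ or $(1,2)$ contains exactly one of the omitted edges, and that edge lies in no other $2$-cell. So $Z$ collapses to $T$, and $W_{01}$ is an interval bundle over $T$. The bundle is trivial because $\partial W_{01}$ is disconnected. Since $W_{01}\subset\partial P_0$ is orientable, $T$ is a torus.
\end{proof}

The torus $T$ is invariant under shifts and transposition, which generate the stabilizer of $W_{01}$ in $\Gamma$. So every wall $W_{ij}$ contains a well-defined image $T_{ij}$ of $T$. We fix on each of the six walls a product structure with middle level $T_{ij}$. This makes every $\partial P_i$ a torus bundle over $S^1$.

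\subsection*{Twenty-four discs}

Call an edge of $Y$ \emph{monochrome} if its ends have the same color. The $24$ monochrome edges form one orbit under $\Gamma$. Consider first $e=\{0_0,2_0\}$, and let $C$ be the $4$-cycle $(0,1,2,3)$. The four squares
\[
\{0,2\}\times\{0,1\},\quad \{0,2\}\times\{1,2\},\quad \{0,2\}\times\{2,3\},\quad \{0,2\}\times\{3,0\}
\]
form an annulus $A_e=\{0,2\}\times C$ in $Z$. Its core $\gamma_e$ is the cycle of $\sd Y$ through the barycenters of the four triangles $(02|y)$ and of the four tetrahedra corresponding to these squares. It lies in the $2$-sphere $\partial D_e$. Let $\delta_e\subset D_e$ be the cone over $\gamma_e$ from the barycenter of $e$.

The stabilizer of $e$ in $\Gamma$ is generated by the shift by $2$, which preserves $A_e$. We can therefore define $A_e$, $\gamma_e$ and $\delta_e$ for every monochrome edge by applying $\Gamma$. Each $P_i$ contains six of the discs $\delta_e$, and they are disjoint. Near $\delta_e$ the ball $D_e$ is a two-sided proper hypersurface of $P_i$, so $\delta_e$ is properly embedded and locally flat.

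\begin{lemma}\label{l:curves}
The six curves $\gamma_e\subset\partial P_0$ can be moved to non-separating curves in the tori $T_{01},T_{02},T_{03}$ by an isotopy of $\partial P_0$ supported in the interiors of the walls.
\end{lemma}

\begin{proof}
The annuli of the six edges of color $0$ are disjoint. Two of them, namely $\{0,2\}\times C$ and $\{1,3\}\times C$, lie in $W_{01}$, and two lie in each of $W_{02}$ and $W_{03}$. So it suffices to move $\gamma_e$ within $A_e$ for $e=\{0_0,2_0\}$. In this annulus the core is isotopic to the closed polygon
\[
(0,0),\ (0,1),\ (2,2),\ (2,3).
\]
Its sides are two edges of $T$ and diagonals of two squares of type $(2,3)$, so it lies in $T$. The closed polygon
\[
(0,2),\ (3,2),\ (3,1),\ (1,1),\ (2,1)
\]
also lies in $T$. It consists of four edges and the other diagonal of the square $\{0,2\}\times\{1,2\}$. The two polygons cross exactly once, so neither separates $T$.
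\end{proof}

From now on let $F=F_{012}$. There are eight triangles of color $0$ in $Y$, namely $\tau_t$ and $\tau_t'$ for $t\in\F_4$. By Table~\ref{tab} each of them lies in exactly one facet with colors $0,1,2$. Hence its dual disc meets $F$ in exactly one point, the barycenter of that facet.

\begin{lemma}\label{l:arcs}
Let $e$ be an edge and $v$ a vertex of color $0$.
\begin{enumerate}
\item[(a)] $F\cap D_e$ consists of two disjoint arcs in $\partial D_e$. They join in pairs the four discs $D_\tau$, where $\tau\supset e$ is a triangle of color $0$.
\item[(b)] Each of the two sides of $\gamma_e$ in $\partial D_e$ contains one of these arcs, together with the two discs at its ends.
\item[(c)] $F\cap D_v$ is a disc, bounded by the six arcs belonging to the three edges of color $0$ at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a shift we may assume that $v=0_0$ and $e=\{0_0,d_0\}$.

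(a) The intersection $F\cap D_e$ is a graph. Its nodes correspond to the facets with colors $0,1,2$ which contain $e$, and two nodes are adjacent if the facets share a tetrahedron $(0d|y|z)$. By Table~\ref{tab} this graph consists of the following path and its shift by $d$:
\begin{align*}
d=1:\quad&(013|0|1),\ (01|0|12),\ (012'|0|2);\\
d=2:\quad&(012|1|0),\ (02|01|0),\ (02|0|03),\ (02|03|3),\\
&(02|23|3),\ (02|2|03),\ (023'|2|0);\\
d=3:\quad&(013|0|1),\ (03|02|1),\ (03|2|01),\ (023'|2|0).
\end{align*}
In each case the two paths are disjoint. They join $D_{\tau_t}$ to $D_{\tau'_{t+d}}$ for the two values $t\notin\{0,d\}$.

(b) The shift by $d$ preserves $D_e$ and $\gamma_e$ and interchanges the two arcs. It has no fixed point on $\partial D_e$. Otherwise it would preserve a cell properly containing $e$. As it fixes no vertex, this cell would be a tetrahedron of one color, or a tetrahedron corresponding under $\Gamma$ to a square of $Z$ with two equal differences. Neither exists. By Brouwer's fixed point theorem the shift therefore interchanges the two sides of $\gamma_e$.

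The vertices of $\gamma_e$ are barycenters of cells which have only two colors and only two vertices of color $0$. So $\gamma_e$ misses $F$ and the discs $D_\tau$. Each arc with its two end discs thus lies on one side of $\gamma_e$, and the shifted arc lies on the other side.

(c) By (a) the six arcs at $v$ form a single hexagon, whose corners lie in the dual discs of
\[
\tau_1,\ \tau_2',\ \tau_3,\ \tau_1',\ \tau_2,\ \tau_3' .
\]
Hence the graph formed by all the arcs, which has $8$ vertices and $12$ edges, cuts $F$ into four compact surfaces $F\cap D_v$ with one boundary circle each. They have no closed components, because $F$ is connected. So each is connected and has Euler characteristic at most $1$. Since $F$ is a torus,
\[
0=\chi(F)=8-12+\sum_v\chi(F\cap D_v).
\]
It follows that all four surfaces are discs.
\end{proof}

\begin{prop}\label{p:collapse}
Let $Q$ be obtained from $P_0$ by removing small open derived neighborhoods of its six discs $\delta_e$. Then $Q$ collapses to $F$.
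\end{prop}

\begin{proof}
We use the fact that a ball collapses to any collapsible subpolyhedron of its boundary. Indeed, a regular neighborhood of the subpolyhedron in the boundary is a ball of one dimension less, and one can collapse to this ball first.

The manifold $P_0$ is the union of four $4$-balls $D_v$. Any two of them meet in a $3$-ball $D_e$. Two distinct balls $D_e$ meet only in discs $D_\tau$, and these eight discs are disjoint. Passing to $Q$ removes from each $D_v$ regular neighborhoods of three disjoint discs in its boundary. This leaves a $4$-ball $Q_v$. It cuts each $D_e$ into two $3$-balls, and it does not affect $F$ or the $D_\tau$. By Lemma~\ref{l:arcs}(b), the twelve $3$-balls so obtained can be indexed by the twelve arcs $a$. The ball $E_a$ meets $F$ in $a$, and its boundary contains the two discs $D_\tau$ at the ends of $a$ and no others.

The union of $a$ and these two discs is collapsible, so $E_a$ collapses to it. Next, each $D_\tau$ collapses to the point $D_\tau\cap F$. This shows that $F\cup\bigcup_aE_a$ collapses to $F$.

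For a vertex $v$ of color $0$ put
\[
R_v=(F\cap D_v)\cup\bigcup_{a\subset D_v}E_a\ \subset\ \partial Q_v .
\]
The same collapses take $R_v$ to $F\cap D_v$, which is a disc by Lemma~\ref{l:arcs}(c). So $R_v$ is collapsible, and $Q_v$ collapses to $R_v$. Since $Q_v$ meets the other three $4$-balls only in $R_v$, these four collapses can be carried out in $Q$. They take $Q$ to $F\cup\bigcup_aE_a$, which finishes the proof.
\end{proof}

\subsection*{The PL type of $(K3)_{16}$}

We are now ready for the main result.

\begin{theorem}\label{t:main}
With a suitable orientation, $(K3)_{16}$ admits an elliptic Lefschetz fibration over $S^2$ with $24$ critical points. Consequently $(K3)_{16}$ is PL homeomorphic to the standard $K3$ surface.
\end{theorem}

\begin{proof}
We may replace $K$ by $Y=P_0\cup P_1\cup P_2\cup P_3$. Fix an orientation. Each $\partial P_i$ is a torus bundle by Lemma~\ref{l:wall}. For the edge $\{0_0,2_0\}$ choose the isotopy of Lemma~\ref{l:curves}, and carry it to every other monochrome edge by an element of $\Gamma$. Extend these isotopies into each $P_i$ over a collar. By Proposition~\ref{p:collapse} and its images under $\Gamma$, each $P_i$ with its six discs then satisfies the hypotheses of Proposition~\ref{p:crit}.

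Thus each of the $24$ discs has a coefficient $n_e=\pm1$, measured in $\partial P_i$ against the torus $T_{ij}$ which contains its boundary. The group $\Gamma$ preserves the orientation of $Y$, permutes the pieces $P_i$ and the tori $T_{ij}$, and is transitive on the monochrome edges. Therefore all $n_e$ are equal. Reversing the orientation if necessary, we may assume that they equal $+1$.

By Proposition~\ref{p:crit}(b) the bundle on $\partial P_i$ extends to an elliptic Lefschetz fibration of $P_i$ over a disc, with six critical points. On a common wall $W_{ij}$ the fibrations of $P_i$ and $P_j$ agree, since both come from the product structure fixed there. The four base discs fit together like the dual cells of the vertices in the boundary of a tetrahedron. We obtain a map $Y\to S^2$.

Near the union of the walls this map is a torus bundle over a sphere with four holes, which we may take to be smooth. The rest of $Y$ consists of four smaller copies of the $P_i$, attached by bundle isomorphisms of their boundaries. Hence $Y$ has an elliptic Lefschetz fibration over $S^2$ with $4\cdot6=24$ critical points. Theorem~\ref{t:KM} completes the proof.
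\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] The standard $K3$ surface has a combinatorial triangulation with $n$ vertices if and only if $n\ge16$.
\item[(b)] The triangulations $(K3)_{16}$ and $(K3)_{17}$ are PL homeomorphic.
\item[(c)] $(K3)_{16}$ can be obtained from the $16$-vertex Kummer variety of {\rm\cite{SK}} by bistellar flips and $16$ simplicial blowups.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{t:main}, stellar subdivisions of facets, and inequality \eqref{e:heawood}. The main theorem of \cite{SK} says that $(K3)_{17}$ is standard and arises from the Kummer variety by bistellar flips and $16$ simplicial blowups. This gives (b). It also gives (c), because PL homeomorphic closed combinatorial manifolds are connected by bistellar flips \cite{Pa}.
\end{proof}

\begin{remark}
The proof shows that a sequence of flips from $(K3)_{16}$ to $(K3)_{17}$ exists, but it does not exhibit one.
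\end{remark}

\section{Further Results}\label{s:further}

Flipping a single ball $B(c,k)$ does not give a simplicial complex, because the triangle $c+\Delta_{k+2}$ is already present. However, that triangle disappears if $B(c,k+2)$ is flipped as well, and this chain closes up after five steps. For $S\subset\F_{16}$ let $K_S$ be obtained from $K$ by flipping $B(c,k)$ for all $c\in S$ and all $k\in\mathbb Z/5$.

\begin{theorem}
Every $K_S$ is a $3$-neighborly combinatorial triangulation of the standard $K3$ surface with $16$ vertices. The $2^{16}$ complexes $K_S$ fall into exactly $154$ isomorphism classes.
\end{theorem}

\begin{proof}
The faces of $K$ without a collinear triple are not affected by the flips. Every other cell of $K_S$ is interior to one of the $80$ balls, flipped or not, and contains exactly one collinear triple, the central triangle of that ball. Each collinear triple is the central triangle of exactly one ball. Hence the cells of $K_S$ are determined by their vertices, and all triples occur. So $K_S$ is a $3$-neighborly simplicial complex, and it is standard by Theorem~\ref{t:main}.

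\medskip
Next we show that collinearity can be recognized in $K_S$. The \emph{degree} of a triangle is the length of its link. We claim that a triangle is collinear if and only if it has degree $3$ and its link bounds a triangle of degree $3$. Collinear triangles clearly have this property.

The group $G$ acts freely on the $480$ other triples, since an involution fixes no vertex and the orbits of an element of order $3$ are collinear. The two orbits are represented by
\[
\theta_1=\{0,1,\alpha\}=\{0_0,1_0,0_1\},\qquad \theta_2=\{0,1,\alpha^2\}=\{0_0,1_0,2_1\},
\]
whose sets of differences $\{1,\alpha,\alpha^4\}$ and $\{1,\alpha^2,\alpha^8\}$ are not proportional. As $gK_S=K_{gS}$ for $g\in G$, it suffices to consider $\theta_1$ and $\theta_2$ in an arbitrary $K_S$. The tetrahedra
\[
\theta_1\cup\{w\},\ \ w\in\{2_1,1_2,2_2,1_3,3_3\},\qquad
\theta_2\cup\{w\},\ \ w\in\{0_1,0_3,2_3\}
\]
are faces of $Y$. They lie in the facet $(01|0|12)$ or in the translates by $0_1$ of the facets $(02|01|0)$, $(02|01|1)$, $(0|01|03)$, $(2|01|02)$, all of which are shifts of entries of Table~\ref{tab}. These tetrahedra contain no collinear triple, so they belong to $K$ and to every $K_S$. Thus every triangle in the orbit of $\theta_1$ has degree at least $5$. If $\theta_2$ has degree $3$, then its link bounds the triangle $\{0_1,0_3,2_3\}=\alpha^{11}+\alpha^5\theta_1$, which has degree at least $5$. This proves the claim.

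\medskip
It follows that an isomorphism $K_S\to K_{S'}$ is a collineation of the affine plane. It also preserves the relation $k\sim k\pm2$ between the five directions, since this relation is given by the links of the collinear triangles. So it acts on the directions by $k\mapsto\pm k+j$. All these permutations are induced by the group
\[
\widehat G=\{z\mapsto az+c\}\cup\{z\mapsto az^4+c\}
\]
of order $480$, and the collineations which fix all directions form the subgroup $\Gamma$. Therefore the isomorphism belongs to $\widehat G$.

Conversely, $z\mapsto z^4$ preserves the set of facets $c+a\Sigma$ and sends $\Delta_k$ to $\Delta_{-k}$. It thus exchanges flipped and unflipped balls, and every $g\in\widehat G\setminus G$ maps $K_S$ to $K_{\F_{16}\setminus gS}$. Distinct sets $S$ give distinct complexes. It remains to count the orbits of this action of $\widehat G$ on the sets $S$.

In $G$ there are $1,15,32,64,128$ elements of orders $1,2,3,5,15$. They have $16,8,6,4,2$ cycles on $\F_{16}$, respectively. An element $g(z)=az^4+c$ fixes a set $S$ if and only if $S$ alternates along every cycle of $g$. Put $L(z)=az^4+z$, so that $g^2(z)=a^5z+L(c)$. There are three cases.
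\begin{itemize}
\item If $a^5\ne1$, then $g^2$ has a unique fixed point. This point is fixed by $g$, so no $S$ is fixed.
\item If $a^5=1$, then $L$ is additive, $L^2=0$, and $\ker L$ has four elements. So $\ker L=\operatorname{im}L$. For $c\in\ker L$ the map $g$ has a fixed point, and again no $S$ is fixed.
\item For the remaining $5\cdot12=60$ pairs $(a,c)$ the map $g^2$ is a non-trivial translation. Then $g$ has four cycles of length $4$ and fixes $2^4$ sets.
\end{itemize}
By Burnside's lemma the number of orbits is
\[
\frac{2^{16}+15\cdot2^8+32\cdot2^6+64\cdot2^4+128\cdot2^2+60\cdot2^4}{480}=154.\qedhere
\]
\end{proof}

We do not know whether there are further $16$-vertex triangulations of the $K3$ surface, and in particular whether an exotic $K3$ surface can be triangulated with $16$ vertices. It would also be interesting to know whether the action of $G$ on $(K3)_{16}$ is conjugate to a holomorphic action on a complex $K3$ surface.

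\end{document}
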